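\documentclass{amsart}

\usepackage{amssymb,latexsym,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\ZR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\HS}{\mathrm{HS}}

\begin{document}

\title[Schr\"odinger maximal estimates without wave packets]{$L^p$-estimates of the Schr\"odinger maximal function in $\mathbb{R}^2$ without wave packets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the $L^p$ estimates of Du and Li, $2\leq p\leq 3.2$, for the Schr\"odinger maximal function in $\mathbb R^2$. The main step is a Hilbert--Schmidt bound for a product of two operators, obtained from Plancherel's theorem and explicit changes of variables. The Cotlar--Stein lemma then completes the proof.
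\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Consider the free Schr\"odinger equation $iu_t-\Delta u=0$ on $\ZR^2\times\ZR$ with initial data $f$. We write its solution as
$$
 e^{it\Delta}f(x)=(2\pi)^{-2}\int e^{i(x\cdot\xi+t|\xi|^2)}\wh f(\xi)\,d\xi .
$$
Let $B(0,R)\subset\ZR^2$ be the disc of radius $R$ about the origin, and let $A(R)=\{\xi:|\xi|\sim R\}$. The purpose of this article is to give an elementary proof of the following theorem of Du and Li \cite{DL}.

\begin{theorem}\label{main}
Let $2\leq p\leq 3.2$ and $\epsilon>0$. There is a constant $C_\epsilon$ such that
\begin{equation}\label{max}
 \big\|\sup_{0<t\leq R}|e^{it\Delta}f|\big\|_{L^p(B(0,R))}\leq C_\epsilon R^{\frac2p-\frac58+\epsilon}\|f\|_2
\end{equation}
whenever $R\geq1$ and ${\rm supp}\,\wh f\subset A(1)$.
\end{theorem}

Such estimates come from Carleson's question \cite{C}: for which $s$ does $e^{it\Delta}f$ converge to $f$ almost everywhere as $t\to0$, for every $f\in H^s(\ZR^n)$? On the line the answer is $s\geq1/4$, by Carleson \cite{C} and Dahlberg--Kenig \cite{DK}. In every dimension $s>1/2$ suffices, by Sj\"olin \cite{Sj} and Vega \cite{V}. In the plane this was lowered by Bourgain \cite{B95}, Moyua--Vargas--Vega \cite{MVV}, Tao--Vargas \cite{TV} and Tao \cite{T}. Lee \cite{L} reached $s>3/8$ with the bilinear method of Wolff \cite{W} and Tao \cite{T}, and Bourgain \cite{B13} obtained the same range by multilinear restriction. Bourgain \cite{B16} later showed that $s\geq n/(2n+2)$ is necessary. Convergence above this threshold is due to Du--Guth--Li \cite{DGL} for $n=2$ and to Du--Zhang \cite{DZ} for $n\geq3$. The planar endpoint $s=1/3$ is treated in the recent preprint \cite{O}.

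Theorem \ref{main} contains the result of Lee and Bourgain.

\begin{theorem}\label{conv}
If $s>3/8$ and $f\in H^s(\ZR^2)$, then $e^{it\Delta}f\to f$ almost everywhere as $t\to0$.
\end{theorem}

Indeed, take $p=3.2$ and radius $R^2$ in \eqref{max}. After rescaling,
$$
 \big\|\sup_{0<t\leq1}|e^{it\Delta}g|\big\|_{L^{3.2}(B(0,1))}\leq C_\epsilon R^{\frac38+\epsilon}\|g\|_2
 \qquad\text{if }{\rm supp}\,\wh g\subset A(R).
$$
Summing over dyadic $R$ gives a maximal estimate on $H^s$, and convergence follows by density.

The proof of Theorem \ref{main} in \cite{DL} rests on wave packets, polynomial partitioning and broad norms. With decoupling as a further input, Du, Guth and Li \cite{DGL} proved the stronger bound $C_\epsilon R^\epsilon$ at $p=3$. The exponent $3.2$ also corresponds to the threshold, for two-dimensional weights in $\ZR^3$, in Erdo\u gan's weighted version \cite{E} of Tao's bilinear theorem, which is again proved with wave packets. Our argument does not reach $p=3$. On the other hand, it uses none of these tools, and no restriction or Strichartz estimate. Apart from basic real analysis, the only result we quote is the Cotlar--Stein lemma.

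We work with a linearized form of the problem. Fix a smooth function $0\leq\chi\leq1$ that equals $1$ on $A(1)$ and is supported in a disc $B(0,C_0)$, $C_0\geq1$. Put $S_t=e^{it\Delta}\chi(D)$. Constants implied by $\lesssim$ depend only on $\chi$, unless a subscript is shown. For $R\geq1$, let $\Lambda(R)$ be the least constant such that
\begin{equation}\label{Lambda}
 \int_E|S_{t(x)}f(x)|^2\,dx\leq\Lambda(R)\,|E|^{3/8}\|f\|_2^2
\end{equation}
for every $f\in L^2(\ZR^2)$, every measurable subset $E$ of a lattice-parallel square of side $R$, and every measurable function $t(x)$ with values in an interval of length $R$. By translation invariance, the positions of the square and of the interval do not matter. In Section \ref{reduction} we deduce Theorem \ref{main} from the following statement.

\begin{theorem}\label{restricted}
For every $\epsilon>0$ we have $\Lambda(R)\lesssim_\epsilon R^\epsilon$ for all $R\geq1$.
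\end{theorem}

Here is the idea. The left side of \eqref{Lambda} is the quadratic form of an operator that splits into $O(\log 2R)$ pieces, each essentially of the form
$$
 W[w]=\int e^{-it\Delta}\,w(\cdot,t)\,e^{it\Delta}\,dt .
$$
We cut $w$ into shorter time intervals. A single interval is controlled by induction on $R$. For two intervals at distance about $R$, we show that the \emph{product} of the two operators has Hilbert--Schmidt norm $O(R^{-1/2}|E|)$. To do so, we write the square of this norm as a quartic expression in $w$ and regroup its four factors, after which the expression is exactly a two-dimensional Fourier transform. The Cotlar--Stein lemma takes a square root and gives $R^{-1/4}|E|^{1/2}$, which is at most $|E|^{3/8}$ because $|E|\leq R^2$.

Several ingredients are borrowed. Treating nearby interactions by induction on scales and distant ones by an $L^2$ estimate is Wolff's scheme \cite{W}, and the gain $R^{-1/4}$ is the one found with wave packets in \cite{T}, \cite{E} and \cite{L}. Schatten norms of $W[w]$ were studied by Frank, Lewin, Lieb and Seiringer \cite{FLLS}, and Schatten bounds were applied to one-dimensional maximal estimates by Bez, Lee and Nakamura \cite{BLN}. The computation in Section \ref{kernel} is the twisted convolution formula of the Weyl calculus \cite{F}. A choice between Hilbert--Schmidt factorizations of a quartic expression appears, for another purpose, in \cite{SS}. What is new here, as far as we know, is the product estimate (Proposition \ref{product}) and its use in place of wave packets.

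\section{Restricted $L^2$ Estimate Implies $L^p$ Maximal Estimate}\label{reduction}

We derive Theorem \ref{main} from Theorem \ref{restricted}. Let $\|f\|_2=1$ and ${\rm supp}\,\wh f\subset A(1)$, so that $e^{it\Delta}f=S_tf$. Set
$$
 Mf=\sup_{0<t\leq R}|S_tf|,\qquad E_\lambda=\{x\in B(0,R):Mf(x)>\lambda\}.
$$
Enumerate the rationals in $(0,R]$. For $x\in E_\lambda$, let $t(x)$ be the first of them with $|S_{t(x)}f(x)|>\lambda$; it exists by continuity in $t$. Then \eqref{Lambda} gives $\lambda^2|E_\lambda|\leq\Lambda(2R)|E_\lambda|^{3/8}$, and therefore
$$
 |E_\lambda|\lesssim_\epsilon R^\epsilon\lambda^{-16/5}.
$$
Also $Mf\leq C$ by Cauchy--Schwarz, with a constant $C\geq 1$. Treating the set where $Mf\leq1/R$ separately, we get
$$
 \int_{B(0,R)}(Mf)^{16/5}\lesssim_\epsilon R^{2-\frac{16}5}+R^\epsilon\int_{1/R}^C\frac{d\lambda}\lambda\lesssim R^\epsilon\log(2R).
$$
This proves \eqref{max} for $p=16/5=3.2$. For smaller $p$, H\"older's inequality costs the factor $|B(0,R)|^{\frac1p-\frac5{16}}\sim R^{\frac2p-\frac58}$, as required.

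\section{Properties of $\Lambda(R)$ and $W[w]$}\label{properties}

We begin with a trivial bound and with the usual spatial localization.

\begin{lemma}\label{local}
(a) $\Lambda(R)\lesssim R^{5/4}$.

(b) Let $E\subset\ZR^2$ be any set of finite measure, and let $t(x)$ take values in an interval of length $R\geq1$. Then
$$
 \int_E|S_{t(x)}f(x)|^2\,dx\lesssim(1+\Lambda(R))\,|E|^{3/8}\|f\|_2^2 .
$$
\end{lemma}

\begin{proof}
Part (a) holds because $|S_tf|\lesssim\|f\|_2$ and $|E|\leq R^2$ in \eqref{Lambda}.

For (b), we may assume $0\leq t(x)\leq R$. Put $k(x)=(1+|x|)^{-3}$. If $0\leq t\leq R$ and $|x|\geq4C_0R$, then $|x+2t\xi|\geq|x|/2$ on the support of $\chi$, so integration by parts shows that the convolution kernel of $S_t$ is $O(k(x))$ there. Tile the plane by squares $\Box$ of side $R$, and let $\Box^*$ be the $4C_0R$-neighborhood of $\Box$. For $x\in E\cap\Box$,
$$
 |S_{t(x)}f(x)|\lesssim|S_{t(x)}(\one_{\Box^*}f)(x)|+(k*|f|)(x).
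$$
The sets $\Box^*$ have bounded overlap, so by \eqref{Lambda} the first term contributes $O(\Lambda(R)|E|^{3/8}\|f\|_2^2)$ in total. The $L^2$ and $L^\infty$ norms of $k*|f|$ are both $O(\|f\|_2)$. Hence the second term contributes $O(\min(1,|E|)\|f\|_2^2)$, and $\min(1,|E|)\leq|E|^{3/8}$.
\end{proof}

For $w\in L^1_tL^\infty_x$ and for a finite complex measure $\mu$ on $\ZR^2\times\ZR$, define operators on $L^2(\ZR^2)$ by
$$
 \langle W[w]f,g\rangle=\iint w\,e^{it\Delta}f\;\overline{e^{it\Delta}g}\,dx\,dt,\qquad
 \langle T[\mu]f,g\rangle=\int S_tf(x)\,\overline{S_tg(x)}\,d\mu(x,t).
$$
If $w$ is also integrable, we write $T[w]$ for $T[w\,dx\,dt]=\chi(D)W[w]\chi(D)$. The operator norm is denoted by $\|\cdot\|$.

\begin{lemma}\label{basic}
(a) $T[w]^*=T[\overline w]$ and $\|T[w]\|\leq\|w\|_{L^1_tL^\infty_x}$.

(b) Acting on Fourier transforms, $T[\mu]$ has the integral kernel
$$
 (2\pi)^{-2}\chi(\xi)\chi(\xi')\,\wh\mu\big(\xi-\xi',\,|\xi|^2-|\xi'|^2\big).
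$$

(c) With $w^y(x,t)=w(x-y,t)$, we have
$$
 \|T[w_1]T[w_2]\|\lesssim\sup_{y\in\ZR^2}\|W[w_1]W[w_2^y]\|.
$$
\end{lemma}

\begin{proof}
Part (a) holds because $e^{it\Delta}$ is unitary, and (b) follows by inserting the Fourier integrals for $S_tf$ and $S_tg$. For (c), let $V_yf=f(\cdot-y)$, and write $\chi(D)^2=\int h(y)V_y\,dy$ with $h$ a Schwartz function. Since $V_yW[w_2]=W[w_2^y]V_y$,
$$
 T[w_1]T[w_2]=\int h(y)\,\chi(D)\,W[w_1]W[w_2^y]\,V_y\,\chi(D)\,dy ,
$$
and (c) follows.
\end{proof}

\section{Frequency Decomposition}\label{decomposition}

Fix $E\subset[0,R]^2$ and $t(\cdot):E\to[0,R]$. Let $\mu$ be the image of Lebesgue measure on $E$ under $x\mapsto(x,t(x))$. It has mass $|E|\leq R^2$, and the left side of \eqref{Lambda} equals $\langle T[\mu]f,f\rangle$. So we have to bound $\|T[\mu]\|$. From now on $\wt w(\eta,t)$ denotes the Fourier transform of $w(x,t)$ in $x$ alone.

\begin{lemma}\label{pieces}
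Up to an error of norm $O(|E|^{3/8}\log(2R))$, the operator $T[\mu]$ is a sum of $O(\log(2R))$ operators $T[\one_{[-R,2R]}(t)\,w]$. Each $w$ has the form $\Phi*\mu$, with $\Phi$ a Schwartz function and $\|\Phi\|_1\lesssim1$. For each $w$ there are a number $\sigma>0$ and a disc $\Omega\subset\ZR^2$ such that

(a) $\wt w(\cdot,t)$ is supported in $\Omega$, and $\eta\cdot\zeta\geq\sigma^2/10$ for all $\eta,\zeta\in\Omega$;

(b) $\|w\|_{L^2(\ZR^3)}^2\lesssim\sigma|E|$.
\end{lemma}

\begin{proof}
Choose finitely many smooth functions $\beta_\nu\geq0$, each supported in a disc of radius $1/10$ with center in $\{1/2\leq|\eta|\leq2\}$, such that
$$
 \sum_{\sigma\in2^{\mathbb Z}}\sum_\nu\beta_\nu(\eta/\sigma)=1\qquad(\eta\neq0).
$$
Multiply the kernel in Lemma \ref{basic}(b) by this sum, with $\eta=\xi-\xi'$. The terms with $\sigma>5C_0$ vanish. The terms with $\sigma<1/R$ add up to a kernel that is bounded by $|E|$ and supported in $|\xi-\xi'|\leq3/R$. By Schur's test its norm is $O(|E|R^{-2})$, and $|E|R^{-2}\leq|E|^{3/8}$.

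There remain $O(\log(2R))$ pairs $(\sigma,\nu)$. Fix $\psi\in C_c^\infty(\ZR)$ equal to $1$ on $[-6C_0,6C_0]$. For each pair, define
$$
 \wh\Phi(\eta,\tau)=\beta_\nu(\eta/\sigma)\,\psi(\tau/\sigma),\qquad w=\Phi*\mu .
$$
On the support of the corresponding term, $\big||\xi|^2-|\xi'|^2\big|\leq2C_0|\xi-\xi'|\leq6C_0\sigma$. Thus the factor $\psi$ equals $1$ there, and the term is exactly the kernel of $T[w]$. Part (a) is clear from the support of $\beta_\nu$. Next,
$$
 w(x,t)=\int_E\Phi(x-y,t-t(y))\,dy,\qquad|\Phi(z)|\lesssim\sigma^3(1+\sigma|z|)^{-4}.
$$
It follows that $\|\Phi\|_1\lesssim1$, $\|w\|_1\lesssim|E|$ and
$$
 \|w\|_\infty\lesssim\int_{\ZR^2}\sigma^3(1+\sigma|y|)^{-4}\,dy\lesssim\sigma,
$$
which gives (b). Finally, if $t\notin[-R,2R]$, then $|t-t(y)|\geq|t|/2$ and so $|w(x,t)|\lesssim|E||t|^{-3}$. By Lemma \ref{basic}(a), discarding these times changes $T[w]$ by $O(|E|R^{-2})$ in norm.
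\end{proof}

\section{Main Proposition}\label{MP}

Recall that the Hilbert--Schmidt norm $\|\cdot\|_{\HS}$ is the $L^2$ norm of the integral kernel, and that it dominates the operator norm.

\begin{proposition}\label{product}
For $j=1,2$, suppose that $\wt w_j$ is a bounded Borel function vanishing outside $\Omega_j\times I_j$, where $\Omega_j$ is a disc and $I_j$ is a bounded interval. Suppose that, for some $\rho,\gamma>0$,
$$
 {\rm dist}(I_1,I_2)\geq\rho,\qquad|\eta\cdot\zeta|\geq\gamma\quad\text{for all }\eta\in\Omega_1,\ \zeta\in\Omega_2 .
$$
Then
\begin{equation}\label{HS}
 \|W[w_1]W[w_2]\|_{\HS}\lesssim(\gamma\rho)^{-1/2}\|w_1\|_{L^2(\ZR^3)}\|w_2\|_{L^2(\ZR^3)} .
\end{equation}
\end{proposition}

\begin{remark}
The Hilbert--Schmidt identity at two fixed times (see \cite{FLLS}) and the triangle inequality give the factor $\rho^{-1}|I_1|^{1/2}|I_2|^{1/2}$, with no gain for intervals of length $\rho$. The decay in \eqref{HS} comes from cancellation in the time integrals.
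\end{remark}

Proposition \ref{product} is proved in Section \ref{proof}. In the present section we use it to prove Theorem \ref{restricted}, together with the Cotlar--Stein lemma \cite[Chapter VII, \S2]{St}: \emph{if finitely many operators $T_k$ on a Hilbert space satisfy $\|T_kT_l^*\|\leq c_{k-l}^2$ and $\|T_k^*T_l\|\leq c_{k-l}^2$ with $c_m\geq0$, then $\|\sum_kT_k\|\leq\sum_{m\in\mathbb Z}c_m$.}

Let $w=\Phi*\mu$ be one of the functions in Lemma \ref{pieces}, and let $N$ be an integer with $1\leq N\leq R$. Divide $[-R,2R]$ into consecutive intervals $J_1,\dots,J_{3N}$ of length $R/N$, and put
$$
 T_k=T[\one_{J_k}(t)\,w].
$$

\subsection{Neighboring intervals}
Let $E_s=\{x\in E:t(x)+s\in J_k\}$. Since $w=\Phi*\mu$,
$$
 \langle T_kf,g\rangle=\iint\Phi(y,s)\int_{E_s}S_{t(x)+s}f(x+y)\,\overline{S_{t(x)+s}g(x+y)}\,dx\,dy\,ds .
$$
In the inner integral the time $t(x)+s$ stays in an interval of length $R/N$. We apply Cauchy--Schwarz, and then Lemma \ref{local}(b) to the translates $f(\cdot+y)$ and $g(\cdot+y)$. As $\|\Phi\|_1\lesssim1$, this yields $\|T_k\|\lesssim(1+\Lambda(R/N))|E|^{3/8}$. In particular, for $|k-l|\leq1$,
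\begin{equation}\label{near}
 \|T_kT_l^*\|+\|T_k^*T_l\|\lesssim\big[(1+\Lambda(R/N))\,|E|^{3/8}\big]^2 .
\end{equation}

\subsection{Separated intervals}
If $|k-l|\geq2$, then ${\rm dist}(J_k,J_l)\geq R/N$. The spatial frequencies of $w$ and $\overline w$ lie in $\Omega$ and $-\Omega$, and spatial translation does not change them. So Proposition \ref{product} applies with $\rho=R/N$ and $\gamma=\sigma^2/10$. By Lemma \ref{basic}(a),(c) and Lemma \ref{pieces}(b),
\begin{equation}\label{far}
 \|T_kT_l^*\|+\|T_k^*T_l\|\lesssim\frac{N^{1/2}}{\sigma R^{1/2}}\,\|w\|_2^2\lesssim\frac{N^{1/2}|E|}{R^{1/2}}\leq\big[N^{1/4}|E|^{3/8}\big]^2 ,
\end{equation}
where the last step uses $|E|^{1/4}\leq R^{1/2}$.

\subsection{Closing the induction}
By \eqref{near}, \eqref{far} and the Cotlar--Stein lemma,
$$
 \Big\|\sum_{k=1}^{3N}T_k\Big\|\lesssim\big(\Lambda(R/N)+N^{5/4}\big)|E|^{3/8}.
$$
We sum over the pieces in Lemma \ref{pieces} and take the supremum over $E$ and $t(\cdot)$. The result is
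\begin{equation}\label{recursion}
 \Lambda(R)\leq C\log(2R)\big(\Lambda(R/N)+N^{5/4}\big),
\end{equation}
with $C$ independent of $R$ and $N$.

Given $0<\epsilon<1$, take $N=\lceil R^{\epsilon/2}\rceil$. Choose $R_0=R_0(\epsilon)$ so that for all $R\geq R_0$ we have $2\leq N\leq R$ and
$$
 C\log(2R)\big(R^{-\epsilon^2/2}+3R^{-3\epsilon/8}\big)\leq1 .
$$
By Lemma \ref{local}(a), there is $C_\epsilon\geq1$ such that $\Lambda(R)\leq C_\epsilon R^\epsilon$ for $R\leq R_0$. If $R>R_0$ and this bound holds at all radii up to $R/2$, then \eqref{recursion} gives
$$
 \Lambda(R)\leq C\log(2R)\big(C_\epsilon R^{\epsilon-\epsilon^2/2}+3R^{5\epsilon/8}\big)\leq C_\epsilon R^\epsilon .
$$
Theorem \ref{restricted} follows by induction.

\section{Proof of Proposition \ref{product}}\label{proof}

Write $a=\wt w_1$ and $b=\wt w_2$. Throughout, the variables $t,t_1,t_2$ range over $I_1$ and $s,s_1,s_2$ range over $I_2$. Since $|s-t|\geq\rho$ and $a,b$ are bounded with bounded support, Fubini's theorem applies at every step.

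\subsection{The kernel of the product}\label{kernel}
From the definition of $W[w_1]$,
$$
 \wh{W[w_1]f}(\xi)=(2\pi)^{-2}\iint a(\eta,t)\,e^{-it(|\xi|^2-|\xi-\eta|^2)}\wh f(\xi-\eta)\,d\eta\,dt .
$$
We compose this with the same formula for $W[w_2]$, written in the variables $(\zeta,s)$. Put $p=\eta+\zeta$ and $m=\xi-p/2$. Then
$$
 |\xi|^2-|\xi-\eta|^2=\eta\cdot(2m+\zeta),\qquad|\xi-\eta|^2-|\xi-p|^2=\zeta\cdot(2m-\eta),
$$
so the total phase is $-2m\cdot(t\eta+s\zeta)+(s-t)\,\eta\cdot\zeta$. For fixed $p,t,s$, substitute $q=t\eta+s(p-\eta)$, with $dq=(s-t)^2d\eta$. The kernel $K$ of $W[w_1]W[w_2]$, acting on Fourier transforms, becomes
$$
 K\big(m+\tfrac p2,\,m-\tfrac p2\big)=(2\pi)^{-4}\int e^{-2im\cdot q}\,G(p,q)\,dq ,
$$
where
$$
 G(p,q)=\iint\frac{a(\eta,t)\,b(\zeta,s)}{(s-t)^2}\,e^{i(s-t)\eta\cdot\zeta}\,dt\,ds
$$
and $(\eta,\zeta)$ is the solution of $\eta+\zeta=p$, $t\eta+s\zeta=q$. By Plancherel's theorem in $m$, the norm $\|W[w_1]W[w_2]\|_{\HS}$ is a constant multiple of $\|G\|_{L^2(\ZR^4)}$. We will prove that
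\begin{equation}\label{goal}
 \|G\|_2^2\leq2\pi\int\frac{|a(\eta,t)|^2\,|b(\zeta,s)|^2}{|s-t|\,|\eta\cdot\zeta|}\,d\eta\,d\zeta\,dt\,ds .
\end{equation}
This implies \eqref{HS}, by the hypotheses and Plancherel's theorem in $x$.

\subsection{Regrouping the four factors}
Expand $|G|^2=G\overline G$. Call the variables $(\eta_1,t_1)$, $(\zeta_2,s_2)$ in $G$, and $(\eta_2,t_2)$, $(\zeta_1,s_1)$ in $\overline G$. They satisfy
$$
 \eta_1+\zeta_2=\eta_2+\zeta_1=p,\qquad t_1\eta_1+s_2\zeta_2=t_2\eta_2+s_1\zeta_1=q .
$$
Moving the $\zeta$'s across, we may define
$$
 P=\eta_1-\zeta_1=\eta_2-\zeta_2,\qquad Q=t_1\eta_1-s_1\zeta_1=t_2\eta_2-s_2\zeta_2 .
$$
With the four times fixed, we change variables linearly from $(p,q)$ to $(P,Q)$. Since $\eta_1=(s_2p-q)/(s_2-t_1)$ and $\zeta_1=(q-t_2p)/(s_1-t_2)$,
$$
 \frac{dP\,dQ}{(s_1-t_1)^2}=d\eta_1\,d\zeta_1=\frac{(s_2-t_2)^2\,dp\,dq}{(s_2-t_1)^2(s_1-t_2)^2}.
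$$
Hence, with $u_j=(t_j,s_j)$,
\begin{equation}\label{regroup}
 \|G\|_2^2=\iint\mathcal I(P,Q)\,dP\,dQ,\qquad
 \mathcal I(P,Q)=\iint F(u_1)\,\overline{F(u_2)}\,e^{i\Psi}\,du_1\,du_2 .
\end{equation}
Here
$$
 F(t,s)=\frac{a(\eta,t)\,\overline{b(\zeta,s)}}{(s-t)^2},\qquad
 \Psi=(s_2-t_1)\,\eta_1\cdot\zeta_2-(s_1-t_2)\,\eta_2\cdot\zeta_1 ,
$$
and from now on $(\eta,\zeta)$ denotes the solution of
\begin{equation}\label{system}
 \eta-\zeta=P,\qquad t\eta-s\zeta=Q .
\end{equation}
The pair $(\eta_j,\zeta_j)$ is this solution at $(t,s)=u_j$.

\subsection{The inner integral is a Fourier transform}
Discarding a null set, fix linearly independent $P$ and $Q$. Write $Q=t_0P+\kappa P^\perp$, where $\kappa\neq0$ and $P^\perp$ is $P$ rotated by a right angle. For the next computation we measure all times from $t_0$. This leaves their differences unchanged, and replaces $Q$ by $\kappa P^\perp$ in \eqref{system}. Thus
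$$
 \eta=\frac{sP-\kappa P^\perp}{s-t},\qquad\zeta=\frac{tP-\kappa P^\perp}{s-t},\qquad
 \eta_j\cdot\zeta_l=\frac{|P|^2(s_jt_l+\kappa^2)}{(s_j-t_j)(s_l-t_l)} .
$$
Multiplying out both sides verifies the identity
\begin{multline*}
 (s_2-t_1)(s_1t_2+\kappa^2)-(s_1-t_2)(s_2t_1+\kappa^2)\\
 =(s_1+t_1)(s_2t_2-\kappa^2)-(s_2+t_2)(s_1t_1-\kappa^2).
\end{multline*}
With the notation $y\wedge y'=y_1y_2'-y_2y_1'$, it says that
\begin{equation}\label{phase}
 \Psi=Y(u_1)\wedge Y(u_2),\qquad\text{where}\quad Y(t,s)=|P|\Big(\frac{s+t}{s-t},\ \frac{st-\kappa^2}{s-t}\Big).
\end{equation}
We need two facts about the map $Y$. First, its Jacobian determinant is
\begin{equation}\label{jacobian}
 \mathcal J=\frac{|P|^2}{(s-t)^4}\det\begin{pmatrix}2s&-2t\\ s^2-\kappa^2&\kappa^2-t^2\end{pmatrix}
 =\frac{2|P|^2(st+\kappa^2)}{(s-t)^3}=\frac{2\,\eta\cdot\zeta}{s-t},
\end{equation}
which is nonzero wherever $F\neq0$. Second, $Y$ is at most two-to-one. Indeed, if $Y(t,s)=|P|(U,V)$ and $r=s-t$, then $s+t=Ur$ and
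$$
 (U^2-1)r^2-4Vr-4\kappa^2=0 .
$$
As $\kappa\neq0$, there are at most two roots $r$, and each of them determines $(t,s)$.

Now define
$$
 H(y)=\sum_{u:\ Y(u)=y,\ F(u)\neq0}\frac{F(u)}{|\mathcal J(u)|},\qquad y\in\ZR^2 .
$$
The sum has at most two terms. The change of variables formula therefore gives $H\in L^1(\ZR^2)$ and $\|H\|_2^2\leq2\int|F|^2|\mathcal J|^{-1}du$. By \eqref{phase}, it also gives
$$
 \mathcal I(P,Q)=\iint H(y)\,\overline{H(y')}\,e^{iy\wedge y'}\,dy\,dy' .
$$
The integral in $y$ is the Fourier transform of $H$ at a rotation of $y'$. So Cauchy--Schwarz, Plancherel's theorem and \eqref{jacobian} yield
$$
 |\mathcal I(P,Q)|\leq2\pi\|H\|_2^2\leq2\pi\iint\frac{|a(\eta,t)|^2\,|b(\zeta,s)|^2}{|s-t|^3\,|\eta\cdot\zeta|}\,dt\,ds ,
$$
where we have returned to the original time variables. Insert this into \eqref{regroup}. For fixed $(t,s)$, the equations \eqref{system} give $dP\,dQ=(s-t)^2\,d\eta\,d\zeta$, and we obtain \eqref{goal}. This proves Proposition \ref{product}, and with it Theorems \ref{restricted} and \ref{main}. \qed

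\end{document}
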